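\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the Strong Asymptotic Composition Theorem\\
for Mutual Information Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu, Wagner, Issa, and Suh showed that, under repeated conditionally i.i.d.\
observations, mutual information, capacity, Sibson and Arimoto mutual
information, and $\alpha$-maximal leakage all converge with the same exponent,
the minimum pairwise Chernoff information. We prove the five statements
together, for every order $\alpha\in[1,\infty]$, using only the inequalities of
Jensen and Fano. The proof also gives a pair of finite-$n$ bounds that are the
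same for all five measures and all orders.
\end{abstract}

\section{Introduction}

An adversary who observes a secret $X$ many times through a noisy channel
eventually learns everything that the channel can reveal. A strong asymptotic
composition theorem says how quickly this happens. Wu, Wagner, Issa, and
Suh~\cite{WWIS} proved such a theorem for five measures of the leakage from $X$
to conditionally i.i.d.\ observations $Y_1,\ldots,Y_n$. For each measure, the
\emph{gap} between the leakage and its limit vanishes exponentially in $n$. The
exponent is always the smallest Chernoff information between two rows of the
channel matrix.

Their proof has five parts. Mutual information, Sibson mutual information of
finite order, and maximal leakage each receive an analysis by the method of
types. Arimoto mutual information is treated using bounds of Sason and
Verd\'u~\cite{SV} and Chernoff's theorem on hypothesis testing. Capacity and
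$\alpha$-maximal leakage involve an optimization over the input distribution.
For these, the optimizer is shown to approach the uniform distribution, and the
type estimates are then applied in a neighborhood of that distribution.

Several cases have other proofs. Building on Hellman and Raviv~\cite{HR}, Kanaya
and Han~\cite{KH} showed that $H(X|Y^n)$ and the Bayes error probability both
have the Chernoff exponent; see also~\cite{LJ}. Sason and Verd\'u~\cite{SV}
carried the comparison with the error probability over to Arimoto's conditional
entropy. More recently, Rameshwar and Weinberger~\cite{RW} studied the Shannon
case through Sanov's theorem, with finer subexponential terms. Taylor,
Vippathalla, and Coon~\cite{TVC} treated an axiomatic class of measures built
from the prior and posterior of $X$, which includes the Sibson and Arimoto
mutual informations.

We show that the general theorem is no harder than the Shannon case. Every one
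of the five gaps satisfies
\begin{equation}\label{eq:idea}
  \text{Bayes error probability}\ \le\ \text{gap}\ \le\ H(X|Y^n),
\end{equation}
where both ends are computed under one input distribution that does not depend
on $n$. Fano's inequality shows that the two ends have the same exponent, and a
change of measure identifies it. The argument uses no types and no information
about optimal input distributions. It is also self-contained: the form of
Chernoff's theorem that we need is proven in Appendix~\ref{app:ancillary}.

The closest earlier arguments are those of~\cite{KH,SV}, and the individual
inequalities below are known; they are credited where they appear. The
contribution here is to observe that (\ref{eq:idea}) covers all five measures,
including the two that optimize over the input.

\section{Sibson, Arimoto, Chernoff, and Fano}

As in~\cite{WWIS}, alphabets are finite. We use natural logarithms. Passing to
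bits multiplies each gap, and both sides of (\ref{eq:limit}) below, by the same
constant.

\begin{definition}[\cite{Sibson,Verdu}]
For $1<\alpha<\infty$, the \emph{Sibson mutual information} is
\begin{equation}\label{eq:sibson}
  I_\alpha^S(X;Y)=\frac{\alpha}{\alpha-1}\log\sum_y
     \Big(\sum_x P(x)P(y|x)^\alpha\Big)^{1/\alpha}.
\end{equation}
Its limits in $\alpha$ are $I_1^S(X;Y)=I(X;Y)$ and the \emph{maximal
leakage}~\cite{IWK}
\begin{equation}\label{eq:ml}
  I_\infty^S(X;Y)=\mathcal{L}(X\to Y)=\log\sum_y\max_{x:P(x)>0}P(y|x).
\end{equation}
\end{definition}

\begin{definition}[\cite{Arimoto}]
For $1<\alpha<\infty$, the \emph{Arimoto conditional entropy} is
\begin{equation}\label{eq:arimoto}
  H_\alpha(X|Y)=-\frac{\alpha}{\alpha-1}\log\sum_y
     \Big(\sum_x P(x)^\alpha P(y|x)^\alpha\Big)^{1/\alpha},
\end{equation}
and the \emph{Arimoto mutual information} is
$I_\alpha^A(X;Y)=H_\alpha(X)-H_\alpha(X|Y)$. Here
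$H_\beta(X)=\frac{1}{1-\beta}\log\sum_xP(x)^\beta$ is the R\'enyi entropy.
Boundary orders are defined by limits; in particular $H_1(X|Y)=H(X|Y)$,
$H_1(X)=H(X)$, and $H_0(X)$ is the logarithm of the support size.
\end{definition}

\begin{definition}[\cite{Liao}]
The \emph{$\alpha$-maximal leakage} for $1<\alpha\le\infty$ and the
\emph{capacity} are
\begin{equation}\label{eq:sup}
  \mathcal{L}_\alpha^{max}(X\to Y)=\sup_P I_\alpha^S(X;Y),
  \qquad
  \mathcal{C}(X;Y)=\sup_P I_1^S(X;Y),
\end{equation}
where the channel is fixed and $P$ ranges over input distributions of full
support. At order one, $\mathcal{L}_1^{max}(X\to Y)=I(X;Y)$.
\end{definition}

By continuity, the restriction to full support does not change the capacity.

\begin{definition}[\cite{Chernoff,CT}]
Let $P_0$ and $P_1$ be distributions on $\mathcal{Y}$, and let $S$ be the
intersection of their supports. Their \emph{Chernoff information} is
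\begin{equation}\label{eq:chernoff}
  \mathscr{C}(P_0\|P_1)=-\log\min_{0\le\lambda\le1}f(\lambda),
  \qquad
  f(\lambda)=\sum_{y\in S}P_0(y)^{1-\lambda}P_1(y)^\lambda .
\end{equation}
\end{definition}

Since $f$ is continuous, this agrees with the usual formula, in which the sum is
over all of $\mathcal{Y}$ and the infimum is over $0<\lambda<1$. The Chernoff
information is nonnegative, and it is infinite exactly when $S$ is empty. We
take $-\log 0=\infty$ throughout.

Finally, suppose that $X$ takes $M$ values, and let
\[
  \epsilon=1-\sum_y\max_xP(x)P(y|x)
\]
be the smallest probability of error in guessing $X$ from $Y$. Fano's
inequality~\cite[Sec.~2.10]{CT} states that
$H(X|Y)\le h(\epsilon)+\epsilon\log(M-1)$, where $h$ is the binary entropy
function. Because $-(1-\epsilon)\log(1-\epsilon)\le\epsilon$, it implies
\begin{equation}\label{eq:fano}
  H(X|Y)\le\phi(\epsilon),\qquad
  \phi(t)=t\Big(1+\log\frac{M-1}{t}\Big),\quad \phi(0)=0.
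\end{equation}
The function $\phi$ is increasing on $[0,M-1]$, as $\phi'(t)=\log\frac{M-1}{t}$.

\section{The Result}

Let $X$ have a distribution $Q$ of full support on an alphabet $\mathcal{X}$ of
size $M\ge2$, and put $Q_{\min}=\min_xQ(x)$. Given $X=x$, let $Y_1,\ldots,Y_n$ be
i.i.d.\ with distribution $Q_x$, so that $Y^n$ has the product distribution
$Q_x^n$. The rows $Q_x$ may have different supports. The \emph{unique row
assumption} of~\cite{WWIS} is that they are distinct. Write
\[
  \rho=\min_{x\ne x'}\mathscr{C}(Q_x\|Q_{x'}),
\]
and let $\mathcal{L}_\alpha(X)$ be $H(X)$ if $\alpha=1$ and $\log M$ if
$\alpha>1$.

\begin{theorem}\label{thm:main}
Suppose that the rows are distinct. Let $\alpha\in[1,\infty]$, and let
$\Delta_n$ be any one of the gaps
\begin{align}
  & H(X)-I(X;Y^n), \label{gap:mi}\\
  & \log M-\mathcal{C}(X;Y^n), \label{gap:cap}\\
  & H_{1/\alpha}(X)-I_\alpha^S(X;Y^n), \label{gap:sibson}\\
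  & H_\alpha(X)-I_\alpha^A(X;Y^n), \label{gap:arimoto}\\
  & \mathcal{L}_\alpha(X)-\mathcal{L}_\alpha^{max}(X\to Y^n). \label{gap:max}
\end{align}
Then
\begin{equation}\label{eq:limit}
  \lim_{n\to\infty}-\frac1n\log\Delta_n=\rho .
\end{equation}
More precisely, if $\rho=\infty$ then $\Delta_n=0$ for all $n\ge1$. Otherwise
there is a finite $\sigma$, depending only on the rows, such that for all
$n\ge1$,
\begin{equation}\label{eq:finite}
  Q_{\min}\,e^{-n\rho-\sigma\sqrt n}\ \le\ \Delta_n\ \le\
  (M-1)(1+n\rho)\,e^{-n\rho}.
\end{equation}
\end{theorem}

Statement (\ref{eq:limit}) is Theorem~1 of~\cite{WWIS} in its entirety. The
bounds (\ref{eq:finite}) show in addition that the convergence in
(\ref{eq:limit}) is uniform in $\alpha$. Distinctness of the rows serves only to
make $\rho$ positive.

\begin{remark}
The factor $1+n\rho$ cannot be replaced by a constant. Let $X$ be a uniform bit,
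with rows $(1,0)$ and $(\delta,1-\delta)$, so that $e^{-\rho}=\delta$. The event
that $X=1$ and all outputs are zero contributes
$\frac12\delta^n\log(1+\delta^{-n})\ge\frac12n\rho\,e^{-n\rho}$ to $H(X|Y^n)$.
\end{remark}

In the proof we vary the input distribution while keeping the channel fixed.
The notation $|_P$ means that a quantity is evaluated with $X\sim P$, and
$\epsilon_n$ denotes the smallest probability of error in guessing $X$ from
$Y^n$. Section~\ref{sec:error} bounds $\epsilon_n$, and
Section~\ref{sec:measures} transfers the bounds to the gaps.

\section{Proof for the Error Probability}\label{sec:error}

We use the standard reduction to pairs of hypotheses (cf.~\cite{LJ}). The upper
bound below is also given by~\cite[Thm.~15]{SV}.

\begin{lemma}\label{lem:error}
If $\rho<\infty$, there is a finite $\sigma$, depending only on the rows, such
that for every input distribution $P$ and every $n\ge1$,
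\[
  \big(\min_xP(x)\big)\,e^{-n\rho-\sigma\sqrt n}\ \le\ \epsilon_n|_P\ \le\
  (M-1)\,e^{-n\rho}.
\]
If $\rho=\infty$, then $\epsilon_n|_P=0$.
\end{lemma}

\begin{proof}
If $\rho=\infty$, the rows have pairwise disjoint supports and $Y_1$ determines
$X$. Assume $\rho<\infty$. For a given $y^n$, put $a_x=P(x)Q_x^n(y^n)$. This
$y^n$ contributes $\sum_xa_x-\max_xa_x$ to $\epsilon_n|_P$, and
\[
  \max_{\{x,x'\}}\min(a_x,a_{x'})\ \le\ \sum_xa_x-\max_xa_x\ \le\
  \sum_{\{x,x'\}}\min(a_x,a_{x'}),
\]
where $\{x,x'\}$ ranges over unordered pairs of distinct letters. Indeed, the
left side is the second largest $a_x$, and the middle is the part of the right
side coming from the pairs that contain a fixed maximizer. Each
$\min(a_x,a_{x'})$ lies between $\min(P(x),P(x'))$ times and $P(x)+P(x')$ times
the quantity $\min(Q_x^n(y^n),Q_{x'}^n(y^n))$.

Now sum over $y^n$ and apply Lemma~\ref{lem:chernoff} in
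Appendix~\ref{app:ancillary}. A pair attaining $\rho$ gives the lower bound. The
upper bound follows from $\sum_{\{x,x'\}}(P(x)+P(x'))=M-1$, since pairs with
disjoint supports contribute zero.
\end{proof}

\section{Proof for the Five Measures}\label{sec:measures}

We first compare an arbitrary order with the orders $1$ and $\infty$. Both
comparisons are instances of known monotonicity in $\alpha$ (see
\cite[Prop.~1]{SV}, \cite{Verdu}, and \cite[Thm.~3]{Liao}), and one calculation
gives both.

\begin{lemma}\label{lem:orders}
For every input distribution $P$ of full support and every
$\alpha\in[1,\infty]$,
\begin{align}
  \epsilon_n &\le H_\alpha(X|Y^n)\le H(X|Y^n), \label{eq:Horder}\\
  I(X;Y^n) &\le I_\alpha^S(X;Y^n)\le\mathcal{L}(X\to Y^n). \label{eq:Iorder}
\end{align}
\end{lemma}

\begin{proof}
By taking limits, it suffices to treat $1<\alpha<\infty$. Write $Z=Y^n$, and
discard the values of $Z$ that have probability zero. For any $g\ge0$ with
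$g(X,Z)>0$ almost surely,
\[
  \E\log g(X,Z)\ \le\
  \frac{\alpha}{\alpha-1}\log
  \E\Big[\E\big[g(X,Z)^{\alpha-1}\,\big|\,Z\big]^{1/\alpha}\Big]\ \le\
  \log\E\max_xg(x,Z).
\]
For the first inequality, use Jensen's inequality to move the logarithm inside
both expectations. For the second, replace $g(X,Z)$ by $\max_xg(x,Z)$ and apply
Jensen's inequality to the concave function $t^{(\alpha-1)/\alpha}$.

With $g(x,z)=P(x|z)$, the three terms are $-H(X|Z)$, $-H_\alpha(X|Z)$, and
$\log(1-\epsilon_n)$. The last is at most $-\epsilon_n$, which gives
(\ref{eq:Horder}). With $g(x,z)=Q_x^n(z)/P(z)$, the three terms are those of
(\ref{eq:Iorder}).
\end{proof}

The next lemma is the precise form of (\ref{eq:idea}).

\begin{lemma}\label{lem:squeeze}
For each gap $\Delta_n$ in Theorem~\ref{thm:main}, there is an input
distribution $P$, independent of $n$ and with $\min_xP(x)\ge Q_{\min}$, such that
\begin{equation}\label{eq:squeeze}
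  \epsilon_n|_P\ \le\ \Delta_n\ \le\ H(X|Y^n)|_P .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Case 1: Shannon and Arimoto.} The gap (\ref{gap:arimoto}) equals
$H_\alpha(X|Y^n)|_Q$, so (\ref{eq:Horder}) applies with $P=Q$. Its instance
$\alpha=1$ is (\ref{gap:mi}), and is also (\ref{gap:sibson}) and (\ref{gap:max})
at $\alpha=1$.

\smallskip\noindent
\textbf{Case 2: Sibson, $1<\alpha<\infty$.} We use the familiar tilting that
relates Sibson's and Arimoto's quantities (see, e.g., \cite[Sec.~II]{SV}). Let
$K=\sum_xQ(x)^{1/\alpha}$ and $P(x)=Q(x)^{1/\alpha}/K$. Substituting
$Q(x)=K^\alpha P(x)^\alpha$ into (\ref{eq:sibson}) and comparing with
(\ref{eq:arimoto}) gives
\[
  I_\alpha^S(X;Y^n)|_Q=\frac{\alpha}{\alpha-1}\log K-H_\alpha(X|Y^n)|_P .
\]
The first term on the right is $H_{1/\alpha}(X)|_Q$. Hence the gap
(\ref{gap:sibson}) equals $H_\alpha(X|Y^n)|_P$, and (\ref{eq:Horder}) applies
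again. Moreover $K=\sum_xQ(x)\,Q(x)^{1/\alpha-1}\le Q_{\min}^{1/\alpha-1}$, so
$P(x)\ge Q_{\min}$.

\smallskip\noindent
\textbf{Case 3: Capacity and maximal leakages.} There remain (\ref{gap:cap}),
(\ref{gap:max}) with $\alpha>1$, and (\ref{gap:sibson}) with $\alpha=\infty$. By
(\ref{eq:ml}), $\mathcal{L}(X\to Y^n)$ is the same for all input distributions of
full support. So each remaining gap has the form $\log M-J$, where $J$ is the
supremum of $I_\beta^S(X;Y^n)$ over these distributions for some
$\beta\in[1,\infty]$. Let $P$ be uniform, so that $P(x)=1/M\ge Q_{\min}$. Use the
left side of (\ref{eq:Iorder}) at $P$, and the right side at every distribution
in the supremum:
\[
  \log M-H(X|Y^n)|_P=I(X;Y^n)|_P\ \le\ J\ \le\
  \mathcal{L}(X\to Y^n)=\log M+\log(1-\epsilon_n|_P).
\]
Since $\log(1-\epsilon)\le-\epsilon$, this gives (\ref{eq:squeeze}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
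Take $P$ from Lemma~\ref{lem:squeeze}. By (\ref{eq:squeeze}) and
(\ref{eq:fano}),
\[
  \epsilon_n|_P\le\Delta_n\le\phi(\epsilon_n|_P).
\]
If $\rho=\infty$, both ends vanish by Lemma~\ref{lem:error}. Otherwise that
lemma and the monotonicity of $\phi$ give
\[
  Q_{\min}\,e^{-n\rho-\sigma\sqrt n}\le\Delta_n\le
  \phi\big((M-1)e^{-n\rho}\big)=(M-1)(1+n\rho)\,e^{-n\rho}.
\]
This is (\ref{eq:finite}), and (\ref{eq:limit}) follows.
\end{proof}

\appendix
\section{An Ancillary Lemma}\label{app:ancillary}

This is a finite-$n$ form of Chernoff's theorem~\cite{Chernoff}. The change of
measure and the $\sqrt n$ correction are classical; see Shannon, Gallager, and
Berlekamp~\cite{SGB}. A two-sided bound of the same form, for mutually
absolutely continuous distributions, appears in~\cite{Bal}. The proof below
allows unequal supports, for which the minimum in (\ref{eq:chernoff}) can occur
at an endpoint.

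\begin{lemma}\label{lem:chernoff}
If $c=\mathscr{C}(P_0\|P_1)$ is finite, there is a finite $\sigma$, depending
only on $P_0$ and $P_1$, such that for all $n\ge1$,
\[
  e^{-nc-\sigma\sqrt n}\ \le\
  \sum_{y^n}\min\big(P_0^n(y^n),P_1^n(y^n)\big)\ \le\ e^{-nc}.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ attain the minimum in (\ref{eq:chernoff}), so that
$f(\lambda)=e^{-c}$. For $y\in S$ define
\[
  R(y)=e^{c}P_0(y)^{1-\lambda}P_1(y)^\lambda,\qquad
  \ell(y)=\log\frac{P_1(y)}{P_0(y)}.
\]
Then $R$ is a distribution on $S$. Let $\mu$ and $\sigma$ be the mean and
standard deviation of $\ell$ under $R$. We have $f'(\lambda)=e^{-c}\mu$, and
moving $\lambda$ toward either endpoint of $[0,1]$ cannot decrease $f$. Therefore
\begin{equation}\label{eq:firstorder}
  (t-\lambda)\mu\ge0\qquad\text{for }t\in\{0,1\}.
\end{equation}

On $S$ we have $P_t=e^{-c}R\,e^{(t-\lambda)\ell}$ for $t\in\{0,1\}$, and sequences
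outside $S^n$ contribute nothing to the sum. So if $L$ is the sum of $n$
independent copies of $\ell$ under $R$,
\[
  \sum_{y^n}\min\big(P_0^n(y^n),P_1^n(y^n)\big)=e^{-nc}\,\E\,e^{V},
  \qquad V=\min_{t\in\{0,1\}}(t-\lambda)L .
\]
For the lower bound, (\ref{eq:firstorder}) and $|t-\lambda|\le1$ give
$(t-\lambda)L\ge(t-\lambda)(L-n\mu)\ge-|L-n\mu|$ for both values of $t$. Applying
Jensen's inequality twice,
\[
  \E\,e^V\ge e^{-\E|L-n\mu|}\ge e^{-\sqrt{\E(L-n\mu)^2}}=e^{-\sigma\sqrt n}.
\]
For the upper bound, $V\le0$ because $-\lambda\le0\le1-\lambda$.
\end{proof}

\end{document}
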